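\documentclass[12pt,letterpaper]{article}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HB}{\dot B_{\infty,\infty}^{-\epsilon}}

\begin{document}

\title{A short proof of the frequency localized regularity criteria for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Gruji\'c showed that the Ladyzhenskaya-Prodi-Serrin condition in $\HB$ only has to be imposed on a finite, moving window of Littlewood-Paley frequencies. We obtain their theorem from a single application of Duhamel's formula, made at the first time the maximum speed reaches a large value. Neither escape times nor a well-posedness theory in Besov spaces is needed. The same tools give their discrete-time criterion.
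\end{abstract}

\section{Introduction}

We consider the velocity $u$ and pressure $p$ of an unforced incompressible fluid of unit viscosity,
\[
\tag{3D NSE}
\partial_t u+u\cdot\nabla u=-\nabla p+\Delta u,\qquad \nabla\cdot u=0
\qquad\text{in }\R^3\times(0,T).
\]
A Leray-Hopf weak solution on $[0,T]$ is a distributional solution in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ which is weakly continuous in $L^2$ and satisfies
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_s^t\|\nabla u(r)\|_2^2\,dr\leq\|u(s)\|_2^2\qquad(s\leq t\leq T)
\end{equation}
for $s=0$. It satisfies the \emph{strong energy inequality} if \eqref{energy} also holds for almost every $s$. We call $u$ \emph{regular on $(0,T]$} if it agrees there with a smooth solution that continues past $T$. This note gives new proofs of two results of Bradshaw and Gruji\'c \cite{BG} which locate the frequencies responsible for a loss of regularity.

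To describe these frequencies, take a non-negative radial $\chi\in C_0^\infty(\{|\xi|<1\})$ which equals $1$ for $|\xi|\leq 1/2$. For $j\in\Z$ put $\lambda_j=2^j$, and let $\dot\Delta_j$ be the Fourier multiplier with symbol $\chi(\xi/\lambda_{j+1})-\chi(\xi/\lambda_j)$. The only Besov norm we need is
\[
\|f\|_{\HB}=\sup_{j\in\Z}\lambda_j^{-\epsilon}\|\dot\Delta_jf\|_\infty ;
\]
see \cite{BCD} for background. Throughout, $\epsilon\in(0,1)$ and $T>0$ are fixed, $u\not\equiv0$, and
\[
q=\frac2{1-\epsilon},\qquad E=\|u\|_{L^\infty(0,T;L^2)},\qquad N(t)=\|u(t)\|_{\HB}.
\]
To an amplitude $A\in(0,\infty)$ we attach the window
\begin{equation}\label{window}
\mathcal J(A)=\Big\{j\in\Z:\ (c_2A/E)^{2/(3-2\epsilon)}\leq\lambda_j\leq c_1A^{1/(1-\epsilon)}\Big\}.
\end{equation}
Thus $\mathcal J(N(t))$ is the range $J_{low}(t)\leq j\leq J_{high}(t)$ of \cite{BG}. The constants $c_1$, $c_2$, and $c_3$ below are specified in \eqref{constants}. They depend only on $\epsilon$ and $\chi$, as do those produced by the argument in \cite{BG}. A supremum over an empty window is zero.

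The first criterion tests one fixed window at finitely many times.

\medskip

\begin{theorem}\label{thm:discrete}
Let $u\in C(0,T;\HB)$ be a Leray-Hopf weak solution to 3D NSE on $[0,T]$. Let $0<t_0<\dots<t_k<T$ and $A=N(t_0)>0$. Suppose that
\[
(c_3/A)^q<t_{i+1}-t_i\leq(2c_3/A)^q\quad(0\leq i<k),\qquad T-t_k<(2c_3/A)^q,
\]
and that
\begin{equation}\label{cond:discrete}
\sup_{j\in\mathcal J(A)}\lambda_j^{-\epsilon}\|\dot\Delta_ju(t_i)\|_\infty\leq A\qquad(1\leq i\leq k).
\end{equation}
Then $u$ is regular on $(0,T]$, and in particular extends smoothly beyond $T$.
\end{theorem}

The upper bound on $t_{i+1}-t_i$ is not displayed in \cite[Theorem 1]{BG}. The proof given there does use it, since it places $t_1$ inside the existence interval that starts at $t_0$ and then iterates. We have made this hypothesis explicit, and we claim nothing for arbitrarily long gaps.

The second criterion is the main one. It descends from the Ladyzhenskaya-Prodi-Serrin theorem, which gives regularity when $u\in L^r(0,T;L^p)$ with $2/r+3/p=1$ and $p>3$. The Besov version, with hypothesis $N\in L^q(0,T)$, can be found in Kozono and Shimada \cite{KS} and in Cheskidov and Shvydkoy \cite{CS1}. Conditions which discard the modes above a dissipation wavenumber appear in \cite{CS2,CD}, and Luo \cite{Luo} localizes in both time and frequency; these three papers rely on energy estimates for Littlewood-Paley pieces. In \cite{BG} the norm $N(t)$ is replaced by
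\[
W(t)=\sup_{j\in\mathcal J(N(t))}\lambda_j^{-\epsilon}\|\dot\Delta_ju(t)\|_\infty ,
\]
so that both low and high modes are discarded. We set $W(t)=0$ if $N(t)$ is zero or infinite.

\medskip

\begin{theorem}\label{thm:LPS}
Let $u$ be a Leray-Hopf weak solution to 3D NSE on $[0,T]$ which either belongs to $C(0,T;\HB)$ or satisfies the strong energy inequality. If
\[
\int_0^TW(t)^{2/(1-\epsilon)}\,dt<\infty,
\]
then $u$ is regular on $(0,T]$.
\end{theorem}

The first alternative is \cite[Theorem 2]{BG}. The second shows that continuity in $\HB$ need not be assumed for the solutions constructed by Leray.

The original proof restarts the flow at escape times of $N$. It uses local well-posedness in $\HB$, a gradient smoothing estimate in that space, a matching weak-strong uniqueness theorem, and a lemma showing that $\int N^q$ diverges on a union of intervals following the escape times. We look instead just \emph{before} the time at which $\|u\|_\infty$ first reaches a large value $m$. There the speed is at most $m$ by definition, and Duhamel's formula forces $N\gtrsim m^{1-\epsilon}$ on an interval of length comparable to $m^{-2}$. These two bounds and Bernstein's inequality give $W=N$ on that interval. Hence arbitrarily short intervals contribute a fixed amount to $\int W^q$, which is impossible.

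The window, the treatment of its low end, and the induction in Theorem \ref{thm:discrete} are due to \cite{BG}. Estimating Duhamel's formula in $L^\infty$ goes back to Leray \cite{Leray}. Times of nearly record speed are standard in rescaling arguments such as \cite{KNSS}, and Tao \cite{Tao} uses Duhamel's formula to trace frequency concentration backward in time. Closest in spirit is the work of Albritton and Bradshaw \cite{AB}, who derive single-time frequency sparseness criteria from the mild formulation in $L^p$. Our contribution is the observation that running up to a record of $\|u\|_\infty$ yields the integral criterion directly, with both cutoffs.

\section{Technical lemmas}

We use three classical facts.

\begin{itemize}
\item[(a)] \emph{Strong solutions} \cite{Leray,RRS}. Divergence-free data in $H^1$ at time $s_0$ generate a strong solution $v\in C([s_0,T^*);H^1)$ on a maximal interval. On $(s_0,T^*)$ it is smooth, is continuous with values in every $H^n$, and satisfies Duhamel's formula. If $T^*<\infty$, then $\|v(t)\|_\infty$ is unbounded as $t\uparrow T^*$.
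\item[(b)] \emph{Weak-strong uniqueness} \cite{Leray,RRS}. A Leray-Hopf weak solution starting at time $s_0$ from the same data equals $v$ as long as both exist.
\item[(c)] \emph{Energy equality} \cite{Lions}. A distributional solution which is weakly continuous in $L^2$ and lies in $L^\infty L^2\cap L^2H^1\cap L^4L^4$ on $[s,t]$ satisfies \eqref{energy} with equality.
\end{itemize}

The first lemma is the usual passage to a strong solution.

\medskip

\begin{lemma}\label{lem:strong}
Let $u$ be a Leray-Hopf weak solution which belongs to $C(0,T;\HB)$ or satisfies the strong energy inequality. For almost every $s_0\in(0,T)$ we have $u(s_0)\in H^1$, and the strong solution $v$ with $v(s_0)=u(s_0)$ equals $u$ on $[s_0,T^*)\cap[s_0,T]$.
\end{lemma}

\begin{proof}
Under the strong energy inequality this is (a) and (b). If $u\in C(0,T;\HB)$, then
\[
\|u\|_4\leq\sum_j\|\dot\Delta_ju\|_\infty^{1/2}\|\dot\Delta_ju\|_2^{1/2}
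\leq CN^{1/2}\|u\|_{H^1}^{1/2}\sum_j\lambda_j^{\epsilon/2}\min\{1,\lambda_j^{-1/2}\},
\]
and the last sum converges. So $u\in L^4L^4$ on compact subintervals of $(0,T)$. By (c), \eqref{energy} holds for $0<s<t<T$, and weak continuity extends it to $t=T$. Thus the strong energy inequality holds in this case too.
\end{proof}

Fix such an $s_0$ and write $M(t)=\|v(t)\|_\infty$, a continuous function on $(s_0,T^*)$. Because $s_0$ can be taken arbitrarily small, \emph{both theorems reduce to showing that $T^*>T$}. The equation enters through the following standard estimate.

\medskip

\begin{lemma}\label{lem:duhamel}
There is $a\geq1$, depending only on $\epsilon$ and $\chi$, such that for $s_0<s<t<T^*$,
\begin{equation}\label{duhamel}
M(t)\leq a(t-s)^{-\epsilon/2}\|v(s)\|_{\HB}+a\int_s^t(t-r)^{-1/2}M(r)^2\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projector. By \cite[Lemmas 2.2 and 2.4]{BCD},
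\[
\|e^{\tau\Delta}\dot\Delta_jf\|_\infty\leq C\lambda_j^\epsilon e^{-c\tau\lambda_j^2}\|f\|_{\HB},\qquad
\|e^{\tau\Delta}\mathbb P\nabla\cdot\dot\Delta_jF\|_\infty\leq C\lambda_je^{-c\tau\lambda_j^2}\|F\|_\infty .
\]
Sum over $j$, using $\sum_j\lambda_j^\sigma e^{-c\tau\lambda_j^2}\leq C_\sigma\tau^{-\sigma/2}$ for $\sigma>0$, and apply the resulting bounds to
\[
v(t)=e^{(t-s)\Delta}v(s)-\int_s^te^{(t-r)\Delta}\mathbb P\nabla\cdot(v\otimes v)(r)\,dr.\qedhere
\]
\end{proof}

Let $b$ be a constant for which Bernstein's inequalities $\|\dot\Delta_jf\|_\infty\leq b\lambda_j^{3/2}\|f\|_2$ and $\|\dot\Delta_jf\|_\infty\leq b\|f\|_\infty$ hold, and let $\beta=\int_0^1(1-r)^{-1/2}r^{-\epsilon}\,dr\geq2$. The theorems hold for any constants satisfying
\begin{equation}\label{constants}
0<c_3\leq\frac1{16a^2\beta},\qquad 0<c_2\leq\frac1{2b},\qquad c_1\geq\Big(2b\,c_3^{-1/(1-\epsilon)}\Big)^{1/\epsilon}.
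\end{equation}

The next lemma disposes of the modes outside the window. It does not involve the equation.

\medskip

\begin{lemma}\label{lem:window}
Let $A>0$. If $\|f\|_2\leq E$ and $c_3\|f\|_\infty^{1-\epsilon}\leq A$, then
\[
\lambda_j^{-\epsilon}\|\dot\Delta_jf\|_\infty\leq A/2\qquad\text{for all }j\notin\mathcal J(A).
\]
\end{lemma}

\begin{proof}
Below the window, the left side is at most $b\lambda_j^{3/2-\epsilon}E\leq bc_2A$. Above the window, it is at most $b\lambda_j^{-\epsilon}(A/c_3)^{1/(1-\epsilon)}\leq bc_1^{-\epsilon}c_3^{-1/(1-\epsilon)}A$. Both bounds are at most $A/2$ by \eqref{constants}.
\end{proof}

The last lemma is a time-weighted bootstrap in the style of Kato \cite{Kato}. It is not used for Theorem \ref{thm:LPS}.

\medskip

\begin{lemma}\label{lem:forward}
Let $s\in(s_0,T^*)$ and $A>0$, and suppose $\|v(s)\|_{\HB}\leq A$. Then $T^*>s+(2c_3/A)^q$, and
\[
M(t)\leq2aA(t-s)^{-\epsilon/2}\qquad\text{for }s<t\leq s+(2c_3/A)^q.
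\]
\end{lemma}

\begin{proof}
The function $(t-s)^{\epsilon/2}M(t)$ is continuous on $[s,T^*)$ and vanishes at $s$. If it first reached $2aA$ at a time $t\leq s+(2c_3/A)^q$, then \eqref{duhamel} would give
\[
2aA\leq aA+a\beta(t-s)^{1/q}(2aA)^2\leq aA+8a^3\beta c_3A\leq\tfrac32aA,
\]
which is false. So the bound on $M$ holds for those $t$ in the stated range which precede $T^*$. By (a), $T^*$ lies beyond that range.
\end{proof}

\section{Proofs of Theorem \ref{thm:discrete} and Theorem \ref{thm:LPS}}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Take $s_0<t_0$. If $T^*<T$, then $N$ is bounded on $[s_0,T^*]$, and Lemma \ref{lem:forward} gives a contradiction when $s$ is close to $T^*$. Hence $T^*\geq T$.

We claim that $N(t_i)\leq A$ for every $i$. This is true for $i=0$. If it is true for some $i<k$, then Lemma \ref{lem:forward} and the two bounds on $t_{i+1}-t_i$ give
\[
M(t_{i+1})\leq2aA(A/c_3)^{\epsilon/(1-\epsilon)}=2ac_3(A/c_3)^{1/(1-\epsilon)}\leq(A/c_3)^{1/(1-\epsilon)}.
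\]
Lemma \ref{lem:window} now controls the modes of $u(t_{i+1})$ outside $\mathcal J(A)$, and \eqref{cond:discrete} controls those inside. So $N(t_{i+1})\leq A$, which proves the claim. Lemma \ref{lem:forward} at $t_k$ then gives $T^*>t_k+(2c_3/A)^q>T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LPS}]
Suppose $T^*\leq T$, and fix $s_1\in(s_0,T^*)$. By (a), for each $m>M(s_1)$ there is a first time $t_m\in(s_1,T^*)$ with $M(t_m)=m$. Put
\[
h=(4am)^{-2},\qquad I_m=[t_m-h,\,t_m-h/2].
\]
As $m\to\infty$ we have $t_m\to T^*$ and $h\to0$. So for large $m$ we have $t_m-h>s_1$, and therefore $M\leq m$ on $[t_m-h,t_m]$.

For $s\in I_m$, inequality \eqref{duhamel} with $t=t_m$ reads
\[
m\leq a(h/2)^{-\epsilon/2}N(s)+2ah^{1/2}m^2=a(32a^2m^2)^{\epsilon/2}N(s)+\frac m2.
\]
Since $2a(32a^2)^{\epsilon/2}\leq12a^2\leq1/c_3$, it follows that
\[
N(s)\geq c_3m^{1-\epsilon}\geq c_3M(s)^{1-\epsilon}.
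\]
Lemma \ref{lem:window} therefore applies to $f=u(s)$ with $A=N(s)$. The modes outside $\mathcal J(N(s))$ contribute at most $N(s)/2$ to the supremum defining $N(s)$, so
\begin{equation}\label{key}
W(s)=N(s)\geq c_3m^{1-\epsilon}\qquad(s\in I_m).
\end{equation}
Consequently
\[
\int_{I_m}W(s)^q\,ds\geq\frac h2\,c_3^qm^2=\frac{c_3^q}{32a^2}
\]
for all large $m$. Since $|I_m|\to0$, this contradicts the integrability of $W^q$.
\end{proof}

\begin{remark}
{\em
The proof uses less than the hypothesis of Theorem \ref{thm:LPS}. Let $\delta=c_3^q/(32a^2)$. Taking $\alpha=c_3m^{1-\epsilon}$ in \eqref{key} shows that a solution which is not regular on $(0,T]$ satisfies
\[
\big|\{t\in(0,T):W(t)\geq\alpha\}\big|\geq\delta\alpha^{-q}\qquad\text{for all large }\alpha.
\]
Regularity thus follows if $W$ is small in $L^{q,\infty}(0,T)$. By integrating the distribution function, it also follows if $W$ lies in a Lorentz space $L^{q,r}(0,T)$ with $r<\infty$, or if
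\[
\int_0^T\frac{W(t)^q}{\log(e+W(t))}\,dt<\infty .
\]
}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} D.~Albritton and Z.~Bradshaw, Remarks on sparseness and regularity of Navier-Stokes solutions, \emph{Nonlinearity} 35 (2022); arXiv:2110.02187.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BG} Z.~Bradshaw and Z.~Gruji\'c, Frequency localized regularity criteria for the 3D Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 125--133; arXiv:1501.01043.

\bibitem{CD} A.~Cheskidov and M.~Dai, Regularity criteria for the 3D Navier-Stokes and MHD equations, arXiv:1507.06611.

\bibitem{CS1} A.~Cheskidov and R.~Shvydkoy, The regularity of weak solutions of the 3D Navier-Stokes equations in $B^{-1}_{\infty,\infty}$, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 159--169.

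\bibitem{CS2} A.~Cheskidov and R.~Shvydkoy, A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range, \emph{J. Math. Fluid Mech.} 16 (2014), 263--273.

\bibitem{Kato} T.~Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, \emph{Acta Math.} 203 (2009), 83--105.

\bibitem{KS} H.~Kozono and Y.~Shimada, Bilinear estimates in homogeneous Triebel-Lizorkin spaces and the Navier-Stokes equations, \emph{Math. Nachr.} 276 (2004), 63--74.

\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Lions} J.-L.~Lions, Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes, \emph{Rend. Sem. Mat. Univ. Padova} 30 (1960), 16--23.

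\bibitem{Luo} X.~Luo, A Beale-Kato-Majda criterion with optimal frequency and temporal localization, arXiv:1803.05569.

\bibitem{RRS} J.~C.~Robinson, J.~L.~Rodrigo, and W.~Sadowski, \emph{The Three-Dimensional Navier-Stokes Equations: Classical Theory}, Cambridge University Press, 2016.

\bibitem{Tao} T.~Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, arXiv:1908.04958.

\end{thebibliography}

\end{document}
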